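\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\clP}{\mathscr{P}}
\newcommand{\clT}{\mathscr{T}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Mov}{Mov}
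\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The Mori fan of the DNV family]{A short enumeration of the Mori fan of the Dolgachev--Nikulin--Voisin family in genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Mori fan of the Dolgachev--Nikulin--Voisin family of degree $2$ has $3398$ maximal cones, forming $579$ orbits. This is the theorem of Hulek and Liese, with the numbers as corrected by Dutour Sikiri\'c, Hulek and Lehn. We also recover the secondary fan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross, Hacking, Keel and Siebert \cite{GHKS} proposed to compactify the moduli space of polarized $K3$ surfaces of degree $2d$ by means of the birational geometry of its mirror in the sense of \cite{Dol}. Near its cusp the mirror family is a $K3$ surface over $\CC((t))$, called the Dolgachev--Nikulin--Voisin (DNV) family. The nef cones of its models over $S=\Spec\CC[[t]]$ form the Mori fan. In degree $2$ this fan was analysed by Hulek and Liese \cite{HL}, and the resulting compactification was studied in \cite{HLL}. The dual complex of the central fibre is then one of two triangulations of the sphere: the class is $\clP$ if all three components are smooth and $\clT$ if one of them meets itself.

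The purpose of this paper is a short proof of the following enumeration.

\begin{theorem}\label{main}
Let $\shY\to S$ be a model of the DNV family of degree $2$. The Mori fan $\MF(\shY/S)$ has $3398$ maximal cones, $2657$ of class $\clP$ and $741$ of class $\clT$. Under $\Bir(\shY/S)$ they form $579$ orbits, $450$ of class $\clP$ and $129$ of class $\clT$.
\end{theorem}

These are not the numbers stated in \cite{HL}, namely $3460=2707+753$ cones and $588=457+131$ orbits. Those numbers are incorrect. Dutour Sikiri\'c, Hulek and Lehn \cite{DHL} found the errors with a computer and repaired the case analysis of \cite{HL}. Theorem~\ref{main} is the corrected statement, and our proof confirms it independently.

The method also gives the description in \cite{HL} of the secondary fan, a coarsening of the Mori fan which goes back to Hacking, Keel and Yu \cite{HKY}.

\begin{theorem}\label{second}
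The secondary fan is cut out of the moving cone by three hyperplanes. It has $4$ maximal cones, which form $2$ orbits under $\Bir(\shY/S)$.
\end{theorem}

The proof in \cite{HL,DHL} classifies the central fibres up to isomorphism by their curve structures, with separate projectivity criteria for the various shapes of these graphs. It then passes from isomorphism classes to cones by a long analysis of sequences of flops. We parametrize the cones directly, by triples of vertices of a tree. Three observations make this short.
\begin{itemize}
\item The ratios of the degrees of ample classes on the two double curves of a component fill an interval. Projectivity therefore amounts to two inequalities, the same in all cases.
\item Flops which lead towards the most symmetric model take place in disjoint curves. Hence a triple determines the marking as well as the model.
\item The most symmetric model has explicit equations, which exhibit the action of $S_3$. The orbits are then counted by Burnside's lemma, without any classification up to isomorphism.
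\end{itemize}

Several ideas come from the earlier work. Triples of integers modulo $S_3$ are used in \cite{HL} to list the central fibres with regular curve structures. Gluing ample classes around the three components, and the positivity argument in Lemma~\ref{curves}, also appear there. The construction of the basic component from $\FF_2$ and generators for the cones of curves can be found in Hulek--Lehn \cite{HLe}. Our equations describe the known elliptic fibration of the mirror surface with a fibre of type $I_{18}$, see \cite{Dol,AET}. Apart from the definition of the DNV family and the standard facts recalled in Section~\ref{sec:dnv}, we prove everything that we use from these papers.

The paper is organized as follows. Section~\ref{sec:dnv} contains the definitions and the explicit model. In Section~\ref{sec:curves} we determine the curves and the ample classes on the components. In Section~\ref{sec:proj} we construct a list of projective models, and in Section~\ref{sec:fan} we show that it is complete and describe the group action. Theorem~\ref{main} is proved in Section~\ref{sec:count} and Theorem~\ref{second} in Section~\ref{sec:second}.

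\section{The Dolgachev--Nikulin--Voisin family: definition and construction}\label{sec:dnv}

\subsection{Models and the Mori fan}
By a \emph{degeneration} we mean a Kulikov degeneration of type III. This is a regular algebraic space $\shX$, proper and flat over $S$ and with trivial canonical bundle, whose generic fibre $\shX_\eta$ is a $K3$ surface. Its central fibre $X$ is a reduced normal crossing surface with rational components, whose dual complex is a triangulated sphere.

Curves and classes on a component of $X$ are always taken on its normalisation, where the double curves form an anticanonical cycle. An irreducible curve which is not part of this cycle is called \emph{interior}. By adjunction, an interior curve of negative square is either a $(-2)$-curve disjoint from the cycle or a $(-1)$-curve having intersection number $1$ with it.

Let $\Lambda(X)$ be the group of tuples of divisor classes, one on each component, which have the same degree on the two preimages of every double curve. The restriction map $\Pic(\shX)\to\Lambda(X)$ is injective, since $H^1(X,\shO_X)=0$ and the dual complex is simply connected. We call $\shX$ \emph{maximal} if this map is bijective. A line bundle on $\shX$ is ample if and only if it is ample on each component of $X$, and then $\shX$ is a projective $S$-scheme; this follows from Grothendieck's existence theorem \cite[V.6]{Knu}. Thus a maximal $\shX$ is projective if and only if some element of $\Lambda(X)_\RR$ is ample on each component. In this case $\N^1(\shX/S)=\Lambda(X)_\RR$.

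A \emph{model of the DNV family of degree $2$} is a projective, maximal and primitive degeneration $\shY$ with
\[
\Pic(\shY_\eta)\cong\check M_2=U\oplus 2E_8(-1)\oplus\langle-2\rangle .
\]
Here primitive means that the index of the monodromy is $1$. This is automatic if there are two triple points, because the square of the index divides their number \cite{FS}. The generic fibre of a model is unique up to isomorphism and the choice of the parameter $t$. This consequence of \cite{FS} is what defines \emph{the} DNV family, see \cite[\S2.1]{HL}. Moreover, a birational map over $S$ between two models is an isomorphism in codimension one, as for any minimal models \cite[Theorem~3.52]{KM}. So we may prove the theorems for a model of our choice.

The maximal cones of the \emph{Mori fan} $\MF(\shY/S)$ are the cones $f^*\Nef(\shX/S)\subset\N^1(\shY/S)$, where $\shX$ is projective over $S$ and $\QQ$-factorial, and the \emph{marking} $f\colon\shY\dashrightarrow\shX$ is an isomorphism in codimension one. We identify marked spaces which are isomorphic compatibly with the markings, and we use $f$ to identify divisor classes. One recovers $(\shX,f)$ as Proj of the section ring of any integral class in the interior of its cone. Hence different marked spaces give cones with disjoint interiors. All these cones lie in the \emph{moving cone} $\Mov$, which we take to be the closed convex cone spanned by the movable line bundles, that is, those whose base locus has codimension at least $2$.

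\subsection{Elementary modifications}
Let $Z\subset X$ be a smooth rational curve with normal bundle $\shO(-1)^{\oplus2}$ in $\shX$. Its blow-up $p\colon\widehat\shX\to\shX$ has exceptional divisor $E\cong\PP^1\times\PP^1$. By \cite[\S6]{Art} the other ruling of $E$ can be blown down, by a morphism $q\colon\widehat\shX\to\shX^+$, onto a curve $Z^+$ in a regular algebraic space. This is the \emph{flop} of $Z$. The transform $L^+$ of a class $L$ satisfies
\begin{equation}\label{flop}
q^*L^+=p^*L+(L.Z)E,\qquad L^+.Z^+=-L.Z .
\end{equation}
Flops of disjoint curves commute. If the components of $X$ are smooth, there are two classical cases in which $\shX^+$ is again a degeneration \cite{FM}.
\begin{itemize}
\item \emph{Type I:} $Z$ is an interior $(-1)$-curve. It is contracted on its component, and the other component which it meets is blown up in the point of intersection.
\item \emph{Type II:} $Z$ is a double curve of square $-1$ on both sides. It is contracted on both sides, and the branches transversal to $Z$ are blown up in the two triple points of $Z$. The two exceptional curves are glued to form $Z^+$.
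\end{itemize}

\begin{lemma}\label{maximal}
In both cases, if $\shX$ is maximal then so is $\shX^+$.
\end{lemma}
\begin{proof}
A component containing $Z$ has degree $-1$ on $Z$, so its transform has degree $1$ on $Z^+$. It is therefore enough to lift those elements of $\Lambda(X^+)$ which have degree $0$ on $Z^+$. Contracting the preimages of $Z$ in the components of $X$ gives the same surfaces as contracting the preimages of $Z^+$ in the components of $X^+$. So such an element corresponds to an element of $\Lambda(X)$ of degree $0$ on $Z$. If $L\in\Pic(\shX)$ lifts the latter, then $L^+$ lifts the former by \eqref{flop}.
\end{proof}

\subsection{The components}
Curves keep their names under blowing up and blowing down.

\begin{construction}\label{V}
Let $B$ be the negative section of $\FF_2$ and $F$ the class of a fibre. Take smooth curves $D_-,D_+\in|B+2F|$ meeting in two distinct points, and a fibre $C_0$ through neither point. Blow up $C_0\cap D_+$, with exceptional curve $C_1$, then $C_1\cap D_+$, with exceptional curve $C_2$, and so on up to $C_N$, where $N$ is large. Do the same on $D_-$ to obtain $C_{-1},\dots,C_{-N}$. The fibre has become a reduced chain $C_{-N}+\dots+C_N$.

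For integers $a,b\le N$ with $a+b\ge0$, contract curves successively from the two ends of this chain until $C_{-a}+\dots+C_b$ remains. We call the result $V(a,b)$, and we call the points $p_\pm$ where the chain meets $D_\pm$ the \emph{special points}. On this surface
\[
D_-^2=2-a,\qquad D_+^2=2-b,\qquad B^2=-2+\max(0,-a,-b).
\]
On $V(a,-1)$, where $a\ge1$, the section $B$ is a $(-1)$-curve through $p_+$ which is disjoint from $D_-$. Contracting it gives a surface $V(a,*)$, on which $D_+^2=4$ and $C_{-1}^2\ge0$. In the same way $V(-1,b)$, where $b\ge1$, gives $V(*,b)$.
\end{construction}

From now on $V(a,b)$ denotes any of these surfaces, including those with a star. The cycle $D_-+D_+$ is anticanonical. The curves $B,C_j$ which have not been contracted form a $\ZZ$-basis of the Picard group, and
\begin{equation}\label{Dpm}
D_\pm\sim B+\sum_j\bigl(2-\max(0,\pm j)\bigr)C_j ,
\end{equation}
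where contracted curves are omitted. Indeed, on $V(N,N)$ we have $D_+\sim B+2F-\sum_{k=1}^N(C_k+\dots+C_N)$, and the general case follows by symmetry and push-forward.

\subsection{An explicit model}

\begin{proposition}\label{model}
There is a model $\shY$ of the DNV family of degree $2$ whose central fibre $Y$ consists of three surfaces $Y_i\cong V(3,3)$, $i\in\ZZ/3$, with $(D_+,p_+)$ on $Y_i$ glued to $(D_-,p_-)$ on $Y_{i+1}$. Every permutation of the $Y_i$ is induced by an $S$-automorphism of $\shY$.
\end{proposition}
\begin{proof}
Consider the toric $\PP^3$-bundle over $\PP^1$ with homogeneous coordinates $u,v$ of bidegree $(1,0)$, $x_0,x_1,x_2$ of bidegree $(2,1)$, and $s$ of bidegree $(0,1)$. In its product with $S$ define $\overline\shY$ by
\[
x_0+x_1+x_2=(u^2-v^2)s,\qquad x_0x_1x_2=t\,v^6s^3 .
\]
By adjunction $\overline\shY$ has trivial dualizing sheaf. The first equation defines a $\PP^2$-bundle over $\PP^1$, in which the three surfaces $\{x_i=0\}$ cross normally, with two triple points at $u=\pm v$. Each of these surfaces is an $\FF_2$ as in Construction~\ref{V}, with $B=\{s=0\}$, $C_0=\{v=0\}$ and $D_\pm=\{x_{i\pm1}=0\}$.

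The coordinate $s$ does not vanish on the double curves. So $\overline\shY$ is regular at all closed points except the three where $v=0$ meets a double curve. There it has the local equation $xy=tv^6$. The blow-up of the singular curve $x=y=v=0$ is crepant. Two of its charts are smooth over $S$ and the third has equation $xy=tv^4$. On the central fibre it blows up the point in question on both components. Two further such blow-ups lead to $xy=tv^2$ and to $xy=t$. The result is a regular projective scheme $\shY$ with the required central fibre, and the permutations of the $x_i$ lift to it. The generic fibre is a $K3$ surface, as $H^1(\shO)$ vanishes by semicontinuity.

The prime components of $\{s=0\}$ restrict to the three curves $B$. Those of $\{v=0\}$ restrict to the fifteen curves $C_j$ with $|j|\le2$, and to the three unions of $C_3\subset Y_i$ with $C_{-3}\subset Y_{i+1}$. These $21$ classes form a basis of $\Lambda(Y)$, because the degree on $D_\pm$ of a class on $V(3,3)$ is its coefficient of $C_{\pm3}$. Hence $\shY$ is maximal, and $\Pic(\shY_\eta)=\Pic(\shY)/\langle Y_0,Y_1,Y_2\rangle$ has rank $19$.

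The projection $\shY_\eta\to\PP^1$ is an elliptic fibration with a cycle of $18$ curves over $v=0$, and $\{s=0\}$ consists of three sections. The $18$ curves and one section span a lattice $U\oplus A_{17}(-1)$ of discriminant $18$, which does not contain the other two sections. So $\Pic(\shY_\eta)$ has discriminant $2$. The only even lattice of signature $(1,18)$ and discriminant $2$ is $\check M_2$, see \cite[\S1.13]{Nik}.
\end{proof}

For the rest of the paper $\shY$ is this model. A marking transports the labels $Y_0,Y_1,Y_2$ to the components of any other central fibre.

\section{$(-1)$-curves and ample classes}\label{sec:curves}

Let $\widetilde V(a,b)$ be the blow-up of $V(a,b)$ in the two points of $D_-\cap D_+$. Denote the exceptional curves by $G,G'$, and the transforms of the fibres of $\FF_2$ through these points by $P,P'$. Then $P+G\sim P'+G'$. If $a,b\in\ZZ$, then $P$ and $P'$ are disjoint $(-1)$-curves, and otherwise they have square $0$.

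\begin{lemma}\label{curves}
The cone of curves of $V(a,b)$ is generated by $D_\pm$ and the uncontracted curves among $B,C_j$. That of $\widetilde V(a,b)$ is generated by these together with $G,G',P,P'$.
\end{lemma}
\begin{proof}
By push-forward it suffices to treat $\widetilde V(N,N)$; note that the images of $P$ and $P'$ in $V(a,b)$ have class $\sum C_j$. Let $Z$ be an irreducible curve which is not in the list, and write
\[
Z\sim\beta B+\sum\gamma_jC_j+\rho P+\rho'P'.
\]
The numbers $\beta=Z.F$, $\rho=Z.G$, $\rho'=Z.G'$ and $\gamma_{\pm N}=Z.D_\pm$ are non-negative. For $j\ge1$ we have $\gamma_{j-1}-\gamma_j=Z.(C_j+\dots+C_N)\ge0$, and likewise on the other side. So all coefficients are non-negative.
\end{proof}

Put $k^+=k+1$ for $k\in\ZZ$, and $*^+=-1$. By construction, the blow-up of $V(a,b)$ in $p_-$ is $V(a^+,b)$, and the blow-up in $p_+$ is $V(a,b^+)$.

\begin{corollary}\label{minusone}
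Every interior $(-1)$-curve on a surface from Construction~\ref{V} is the exceptional curve of one of these blow-ups.
\end{corollary}
\begin{proof}
A curve of negative square is one of the generators in Lemma~\ref{curves}. The curve $B$ has square $-1$ exactly when $a=-1$ or $b=-1$. A chain with one member contains no $(-1)$-curve. In a longer chain the $(-1)$-curves are $C_{-a}$, if $a\ne*$, and $C_b$, if $b\neq*$.
\end{proof}

We define
\[
w(*)=-1,\qquad w(k)=0\ \text{ for }k\le0,\qquad w(1)=1,\qquad w(k)=\infty\ \text{ for }k\ge2 .
\]

\begin{lemma}\label{ratio}
As $A$ runs through the ample $\RR$-divisor classes on $V(a,b)$, the number $\log_2(A.D_-/A.D_+)$ runs through the relative interior of the interval from $-w(a)$ to $w(b)$.
\end{lemma}
\begin{proof}
The degrees of $A$ on the basis curves $B,C_j$ can be prescribed freely. By Lemma~\ref{curves} and Kleiman's criterion, $A$ is ample if and only if these degrees are positive and $(A.D_-,A.D_+)$ lies in the open first quadrant. By \eqref{Dpm} this vector is the linear combination, with these degrees as coefficients, of
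\[
(1,1)\ \text{ for }B,\qquad(2,2-j)\ \text{ for }C_j,\ j\ge0,\qquad(2+j,2)\ \text{ for }C_j,\ j<0 .
\]
So we have to intersect the open quadrant with the relative interior of the cone spanned by these vectors. If $a,b\ge2$, then $(2,0)$ and $(0,2)$ occur and we get the whole quadrant.

Otherwise the vectors lie in an open half-plane, and we look at the two extreme rays. The one in the clockwise direction is spanned by $(2,2-b)$ if $b\ge1$, by $(1,1)$ if $b\le0$, and by $(1,2)$ if $b=*$. For $b\ge2$ it lies on or below the horizontal axis. In each case the upper end point is $w(b)$. By symmetry the lower end point is $-w(a)$.
\end{proof}

\section{Projective models}\label{sec:proj}

\subsection{Models of class $\clP$}
Let $\TT$ be the tree obtained from the line graph on $\ZZ$ by attaching a new vertex $5^*$ to $4$ and a new vertex $-5^*$ to $-4$. In sums, absolute values and inequalities, $\pm5^*$ counts as $\pm5$. For $\nu\in\TT$ put
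\[
a(\nu)=3-\nu,\quad b(\nu)=3+\nu,\qquad\text{except that}\qquad a(5^*)=b(-5^*)=* .
\]

\begin{definition}
Consider a degeneration with smooth components $Y_0,Y_1,Y_2$ and double curves $D_i=Y_i\cap Y_{i+1}$. It has \emph{type} $n=(n_0,n_1,n_2)\in\TT^3$ if there are isomorphisms
\[
(Y_i,D_{i-1},D_i)\cong\bigl(V(a(n_{i-1}),b(n_i)),D_-,D_+\bigr),\qquad i\in\ZZ/3,
\]
such that the two special points on each $D_i$ coincide. A triple $n$ is \emph{admissible} if the three surfaces on the right are defined, that is, if for all $i$
\begin{equation}\label{adm}
n_{i-1}-n_i\le
\begin{cases}
7&\text{if }n_{i-1}=5^*\text{ or }n_i=-5^*,\\
6&\text{otherwise.}
\end{cases}
\end{equation}
\end{definition}

The model $\shY$ has type $0=(0,0,0)$.

\begin{remark}\label{intrinsic}
The type depends only on the labelled central fibre. Indeed, $D_i$ has square $-1-n_i$ on $Y_i$ and $-1+n_i$ on $Y_{i+1}$. Moreover, $n_i$ carries a star if and only if the class of $D_i$ is divisible by $2$ on one of these components: on $V(a,*)$ we have $D_+\sim2\sum C_j$ by \eqref{Dpm}, whereas $D_+.C_b=1$ if $b\in\ZZ$.
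\end{remark}

\begin{proposition}\label{types}
Every marked degeneration obtained from $\shY$ by type I flops has an admissible type. For each admissible $n$ there is exactly one such marked degeneration $\shY(n)$ of type $n$.
\end{proposition}
\begin{proof}
Call two admissible triples \emph{adjacent} if they differ in one entry, by an edge of $\TT$. The edges of $\TT$ are exactly the pairs $\nu,\nu'$ with $b(\nu)=b(\nu')^+$ and $a(\nu')=a(\nu)^+$. So by Corollary~\ref{minusone} a type I flop turns a degeneration of type $n$ into one of adjacent type, and each adjacent type arises from exactly one flop.

Call a flop, or a step between adjacent triples, \emph{inward} if it lowers $\|n\|=\sum|n_i|$, and \emph{outward} if it raises it. Every admissible $n\ne0$ has an inward step: move an entry of largest absolute value towards $0$. One difference in \eqref{adm} then drops by $1$, and another rises to at most $1$, so the new triple is admissible. By induction all admissible types occur.

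The inward flop changing $n_i$, if it exists, takes place in $C_b\subset Y_i$ with $b\ge4$ when $n_i>0$, and in $C_{-a}\subset Y_{i+1}$ with $a\ge4$ when $n_i<0$. These curves, for different $i$, are disjoint. If they lie on the same component, they are the two ends of a chain with at least nine members. If not, they could only meet in the double locus, but they meet different double curves and avoid the triple points.

Now suppose that in a sequence of flops an outward flop is followed by an inward one. The space between them then has two inward flops, leading backwards and forwards. Either they are equal, and the two steps cancel, or they take place in disjoint curves, and the two steps can be interchanged. Both operations preserve the marked end point and lower the sum of the $\|n\|$ along the sequence. So we may assume that all inward flops come first. Since $\shY$ has no inward flop, every space in question is reached from $\shY$ by outward flops alone. In particular, $\shY$ is the only one of type $0$.

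Finally, take two spaces of type $n$ and a path of adjacent triples from $n$ to $0$. The corresponding flops take both spaces to $\shY$. The reversed path determines a unique sequence of flops starting at $\shY$, so the two spaces coincide.
\end{proof}

Put $\omega(\nu)=w(b(\nu))$. Explicitly,
\[
\omega(\nu)=\infty\ \text{ for }\nu\ge-1,\qquad\omega(-2)=1,\qquad\omega(-5^*)=-1,\qquad\omega(\nu)=0\ \text{ otherwise.}
\]

\begin{proposition}\label{projP}
The degeneration $\shY(n)$ is projective if and only if
\begin{equation}\label{proj}
\sum_i\omega(n_i)>0\qquad\text{and}\qquad\sum_i\omega(-n_i)>0 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{maximal}, $\shY(n)$ is maximal. So it is projective if and only if there are ample $\RR$-classes $A_i$ on $Y_i$ with $A_i.D_i=A_{i+1}.D_i$ for all $i$. Three ample classes can be rescaled to satisfy these equations if and only if
\[
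\sum_i\log_2\frac{A_i.D_{i-1}}{A_i.D_i}=0 .
\]
By Lemma~\ref{ratio} this sum runs through the relative interior of the interval from $-\sum\omega(-n_i)$ to $\sum\omega(n_i)$. The interval is not a point, since one of $\omega(\pm n_0)$ is infinite.
\end{proof}

Only finitely many triples satisfy \eqref{adm} and \eqref{proj}: the first condition bounds the differences of the entries, and the second implies $\max n_i\ge-2$ and $\min n_i\le2$.

\subsection{Models of class $\clT$}
By Remark~\ref{intrinsic}, the curve $D_i\subset\shY(n)$ admits a type II flop exactly when $n_i=0$. Denote this flop by $\shY(n,i)$. It has class $\clT$. Two of its components are obtained by contracting $D_i$ on $Y_i$ and on $Y_{i+1}$; each of them has a single double curve, which is nodal. The third is a surface $\widetilde V(a,b)$ with $G$ glued to $G'$ to form the flopped curve $D_i^+$. The two self-intersection numbers of a nodal double curve add up to $-2+4-2=0$, since contracting $D_i$ raises one of them by $4$ and the two blow-ups lower the other by $2$.

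\begin{proposition}\label{projT}
If $n$ is admissible and $n_i=0$, then $\shY(n)$ and $\shY(n,i)$ are projective. The marked model $\shY(n,i)$ determines the pair $(n,i)$.
\end{proposition}
\begin{proof}
As $\omega(0)=\infty$, condition \eqref{proj} holds. On $\widetilde V(a,b)$ the pull-back of an ample class minus $\varepsilon(G+G')$ is ample for small $\varepsilon>0$, and it has the same degree on $G$ and $G'$. Ample classes on the other two components can be rescaled to match it. So $\shY(n,i)$ is projective by Lemma~\ref{maximal}. Flopping its only smooth double curve recovers $\shY(n)$ and $D_i$.
\end{proof}

We shall call the projective $\shY(n)$ and all $\shY(n,i)$ the \emph{listed models}. There are finitely many of them, and their nef cones are rational polyhedral by Lemma~\ref{curves}.

\section{Flops, birational automorphisms and orbits}\label{sec:fan}

\subsection{Flops}

\begin{lemma}\label{wall}
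Let $\shX$ be a listed model, and let $L$ be an interior point of $\Mov$ which lies in the relative interior of a facet of $\Nef(\shX/S)$. Then $L$ has degree $0$ on exactly one curve $Z\subset X$. The flop $\shX^+$ of $Z$ is a listed model, and $\Nef(\shX/S)\cup\Nef(\shX^+/S)$ is a neighbourhood of $L$. If $\shX=\shY(n,i)$ and $Z\ne D_i^+$, then $\shX^+=\shY(n',i)$ for some $n'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{curves} there is an irreducible curve $Z$ on some component with $L.Z=0$. As $L$ is interior to $\Mov$, there is a movable line bundle $M$ with $M.Z<0$. The restriction of $M$ to each component is effective, so $Z^2<0$. If $Z$ is a double curve, this holds on both sides. Then either $Z=D_i\subset\shY(n)$ with $n_i=0$, or $Z=D_i^+\subset\shY(n,i)$, and the flop interchanges $\shY(n)$ and $\shY(n,i)$.

Suppose that $Z$ is an interior $(-2)$-curve, or one of the curves $P,P'$. Put $R=Z$ in the first case and $R=P+P'$ in the second. Extended by zero to the other components, $R$ is an element of $\Lambda(X)$ of square $-2$. Also $M.R<0$; in the second case this is because $M.G=M.G'$ implies $M.P=M.P'$. By maximality $R$ lifts to $\shX$. Intersection numbers are constant in the family, so its restriction $R_\eta$ to the generic fibre has square $-2$ and positive degree with respect to an ample class. By Riemann--Roch it is effective. But $M_\eta$ has no fixed curve and is therefore nef, which contradicts $M_\eta.R_\eta<0$.

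In the remaining case $Z$ is an interior $(-1)$-curve other than $P,P'$. If $\shX=\shY(n)$, then its flop is some $\shY(n')$. If $\shX=\shY(n,i)$, then $Z$ is disjoint from $D_i^+$. Indeed, on $\widetilde V(a,b)$ it is one of $B,C_j$ by Lemma~\ref{curves}, and on the other two components it avoids the node of the anticanonical curve. So $Z$ can also be flopped on $\shY(n)$, giving some $\shY(n')$ with $n_i'=0$. The two flops commute, and hence $\shX^+=\shY(n',i)$.

Next we show that $Z$ is unique. Another curve $Z'$ with $L.Z'=0$ cuts out the same facet, so it is numerically a positive multiple of $Z$. Consider the degrees of $Y_0,Y_1,Y_2$ on the curves found above. For a double curve they are $\pm(-1,-1,2)$ in some order, and this order determines the curve. For an interior curve they are $-1$ for the component containing it, $1$ for the other component it meets, and $0$ for the third. Hence $Z$ and $Z'$ would be distinct interior $(-1)$-curves on the same component which meet the same double curve. Then $Z-Z'$ is an element of $\Lambda(X)$ which is negative on $Z$ and positive on $Z'$, a contradiction.

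By \eqref{flop}, $L^+$ is positive on every curve of $X^+$ other than $Z^+$. The cones of curves of the components of $X$ and $X^+$ are generated by finitely many curves. So a class $L'$ close to $L$ is ample on $\shX$ if $L'.Z>0$, and ample on $\shX^+$ if $L'.Z<0$. In particular $\shX^+$ is projective, and hence listed.
\end{proof}

\begin{theorem}\label{cones}
The maximal cones of $\MF(\shY/S)$ are the nef cones of the listed models, and they cover $\Mov$. Those of class $\clP$ correspond bijectively to the triples $n\in\TT^3$ satisfying \eqref{adm} and \eqref{proj}. Those of class $\clT$ correspond bijectively to the pairs $(n,i)$ with $n$ admissible and $n_i=0$.
\end{theorem}
\begin{proof}
Remove from the interior of $\Mov$ all faces of codimension at least $2$ of the nef cones of the listed models. The remaining set is connected. Its intersection with the union of these cones is non-empty and closed in it, and it is open by Lemma~\ref{wall}. Taking closures, we see that the cones cover $\Mov$. Any maximal cone of the Mori fan thus shares an interior point with one of them, and is equal to it. The bijections follow from Propositions~\ref{types}, \ref{projP} and~\ref{projT}.
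\end{proof}

\subsection{Orbits}
Let $S_3$ act on $\TT^3$ through the cyclic shifts and the involution
\[
\tau(n_0,n_1,n_2)=(-n_0,-n_2,-n_1).
\]
It acts on pairs $(n,i)$ by moving the position $i$ along with the entries. Conditions \eqref{adm} and \eqref{proj} are invariant.

\begin{proposition}\label{orbits}
Under the bijections of Theorem~\ref{cones}, the orbits of $\Bir(\shY/S)$ are the orbits of $S_3$.
\end{proposition}
\begin{proof}
A birational automorphism is an isomorphism in codimension one, so it permutes $Y_0,Y_1,Y_2$. By Proposition~\ref{model} every permutation occurs. The action on a maximal cone changes the marking and keeps the model, so it relabels the components of the central fibre. By Remark~\ref{intrinsic}, a cyclic relabelling shifts the type, and interchanging $Y_0$ and $Y_1$ applies $\tau$ to it. For a model of class $\clT$ we apply this to the flop of its smooth double curve.
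\end{proof}

\section{Counting cones}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{cones} we have to count the admissible triples satisfying \eqref{proj}, and the zero entries in all admissible triples.

\emph{Triples without a star.} Put $l_i=6+n_i-n_{i-1}$. Then $l_0+l_1+l_2=18$, and admissibility means $l_i\ge0$. There are $\binom{20}2=190$ such vectors $l$, and each determines $n$ up to adding a constant. This gives $3\cdot190=570$ pairs $(n,i)$ with $n_i=0$.

Condition \eqref{proj} says that $\max n_i\ge-2$ and $\min n_i\le2$. It leaves $5+r$ choices for the constant, where
\[
r=\max n_i-\min n_i=\max|l_i-6| .
\]
For $1\le r\le6$ the vectors $l$ with given $r$ form a hexagon with $6r$ points. For $7\le r\le12$ one $l_i$ equals $6+r$ and the other two add up to $12-r$, which gives $3(13-r)$ vectors. So the number of triples is
\[
5\cdot190+\sum_{r=1}^6 6r^2+\sum_{r=7}^{12}3r(13-r)=950+546+546=2042 .
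\]

\emph{Triples with a star.} By \eqref{adm} an entry $5^*$ is never followed cyclically by $-5^*$. A triple of three equal starred entries violates \eqref{proj} and has no zero entry. Up to $S_3$ this leaves the three patterns in the following table, where $x,y\in\ZZ$. The last column is the number of different patterns obtained from the given one under $S_3$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
n&\text{\eqref{adm}}&\text{\eqref{proj}}&\text{triples}&\text{zero entries}&\text{patterns}\\ \hline
(-5^*,x,y)&-11\le x\le y+6\le8&\omega(x)+\omega(y)>1&96&27&6\\
(-5^*,-5^*,y)&-11\le y\le2&y\ge-1&4&1&6\\
(-5^*,5^*,y)&-2\le y\le2&\text{always}&5&1&3
\end{array}
\]
Only the first row needs comment. It has $\binom{21}2=210$ admissible pairs $(x,y)$. Among them $7+8+\dots+16=115$ have $x,y\le-2$. These are the pairs which violate \eqref{proj}, with the exception of $(-2,-2)$. This leaves $210-114=96$. There are $9$ admissible pairs with $x=0$ and $18$ with $y=0$, hence $27$ zero entries.

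Thus the numbers of maximal cones of class $\clP$ and of class $\clT$ are
\[
2042+6\cdot96+6\cdot4+3\cdot5=2657\qquad\text{and}\qquad570+6\cdot27+6+3=741 ,
\]
and the total is $3398$.

\emph{Orbits.} A non-trivial cyclic shift fixes the $5$ cones of class $\clP$ with $n=(x,x,x)$, $|x|\le2$, and no cone of class $\clT$. The admissible triples fixed by $\tau$ are $(0,x,-x)$ with $x\in\{-6,\dots,3\}\cup\{-5^*\}$, and the fixed pairs are the $(n,0)$ with these $n$. So each transposition fixes $11$ cones of each class. By Proposition~\ref{orbits} and Burnside's lemma, the numbers of orbits are
\[
\frac{2657+2\cdot5+3\cdot11}6=450\qquad\text{and}\qquad\frac{741+3\cdot11}6=129 ,
\]
and the total is $579$.
\end{proof}

\begin{remark}
Applied separately to the triples without and with a star, Burnside's lemma gives $(2042+10+30)/6=347$ and $(615+3)/6=103$ orbits. These agree with the two partial counts in \cite[\S3]{DHL}.
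\end{remark}

\section{The secondary fan}\label{sec:second}

The maximal cones of the \emph{secondary fan} are the closures of the connected components of the complement in $\Mov$ of the facets which correspond to type II flops.

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\delta_i$ be the linear form on $\N^1(\shY/S)$ given by the curve $D_i\subset\shY$. If $n_i=0$, an inward path from $n$ to $0$ never changes the $i$-th entry, so it flops only curves disjoint from $D_i$. Hence $D_i\subset\shY(n)$ also defines the form $\delta_i$, and $D_i^+\subset\shY(n,i)$ defines $-\delta_i$.

For fixed $i$, the nef cones of the models $\shY(n,i)$ therefore lie in $T_i=\Mov\cap\{\delta_i\le0\}$. By the last assertion of Lemma~\ref{wall}, the proof of Theorem~\ref{cones} applies to the interior of $T_i$ and shows that these cones cover $T_i$. Consequently the type II facets cover exactly the three hyperplane sections $\Mov\cap\{\delta_i=0\}$.

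Different $T_i$ have disjoint interiors, so at most one $\delta_i$ is negative at any point of $\Mov$. The three hyperplanes thus cut the polyhedral cone $\Mov$ into four chambers, which together with their faces form a fan. They are $T_0,T_1,T_2$ and the union of the cones of class $\clP$. By Proposition~\ref{orbits}, the group $\Bir(\shY/S)$ permutes the first three transitively and preserves the fourth.
\end{proof}

\begin{thebibliography}{GHKS}

\bibitem[AET]{AET} V.~Alexeev, P.~Engel and A.~Thompson, \emph{Stable pair compactification of moduli of K3 surfaces of degree 2}, J. Reine Angew. Math. \textbf{799} (2023), 1--56.

\bibitem[Art]{Art} M.~Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem[Dol]{Dol} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

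\bibitem[DHL]{DHL} M.~Dutour Sikiri\'c, K.~Hulek and C.~Lehn, \emph{Corrigendum to ``The Mori fan of the Dolgachev--Nikulin--Voisin family in genus 2'' by K.~Hulek and C.~Liese}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Art.~17; arXiv:2505.02104.

\bibitem[FM]{FM} R.~Friedman and D.~Morrison (eds.), \emph{The birational geometry of degenerations}, Progr. Math. \textbf{29}, Birkh\"auser, 1983.

\bibitem[FS]{FS} R.~Friedman and F.~Scattone, \emph{Type III degenerations of K3 surfaces}, Invent. Math. \textbf{83} (1986), 1--39.

\bibitem[GHKS]{GHKS} M.~Gross, P.~Hacking, S.~Keel and B.~Siebert, \emph{Theta functions and K3 surfaces}, unpublished manuscript.

\bibitem[HKY]{HKY} P.~Hacking, S.~Keel and T.~Y.~Yu, \emph{Secondary fan, theta functions and moduli of Calabi--Yau pairs}, arXiv:2008.02299.

\bibitem[HLe]{HLe} K.~Hulek and C.~Lehn, \emph{Combinatorial K3 surfaces and the Mori fan of the Dolgachev--Nikulin--Voisin family in degree 2}, arXiv:2505.03963.

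\bibitem[HLL]{HLL} K.~Hulek, C.~Lehn and C.~Liese, \emph{On the GHKS compactification of the moduli space of K3 surfaces of degree two}, arXiv:2010.06922.

\bibitem[HL]{HL} K.~Hulek and C.~Liese, \emph{The Mori fan of the Dolgachev--Nikulin--Voisin family in genus 2}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~2; arXiv:1911.06862.

\bibitem[Knu]{Knu} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Math. \textbf{203}, Springer, 1971.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

\end{thebibliography}
\end{document}
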